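# A polynomial interaction threshold for exponential ergodicity of McKean–Vlasov SDEs with distribution dependent noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Li and Mu proved exponential ergodicity in $W_1$ for McKean–Vlasov SDEs with distribution dependent noise and partially dissipative drift, provided the interaction is weak enough. At noise level $\alpha\to0$ their threshold is doubly exponentially small in $1/\alpha$. The best general thresholds, even for additive noise, are exponentially small. Under the hypotheses of Huang, Li and Mu we prove that the polynomial threshold $\alpha^{Cd}$ suffices, where $d$ is the dimension and $C$ is an absolute constant. We also show that the exponent must be of order $d$.

## 1. Introduction

Let $\mathcal P_1$ be the space of probability measures on $\mathbb R^d$ with finite first moment, with the Wasserstein distance $W_1$. Consider
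$$dX_t=b(X_t,\mathcal L_{X_t})\,dt+\sqrt\alpha\,dB_t+\sigma(X_t,\mathcal L_{X_t})\,dW_t, \tag{1}$$
where $B,W$ are independent $d$-dimensional Brownian motions and $\mathcal L_{X_t}$ is the law of $X_t$. Every uniformly elliptic equation can be put in this form. With $\|\cdot\|$ the Hilbert–Schmidt norm, set
$$\Theta(x,\mu;y,\nu)=\langle b(x,\mu)-b(y,\nu),x-y\rangle+\tfrac12\|\sigma(x,\mu)-\sigma(y,\nu)\|^2 .$$

### 1.1 Known results

Hypothesis (A1) of Huang, Li and Mu [HLM] requires that $b$ be continuous and locally bounded, that $\sigma$ be Lipschitz, and that
$$\Theta(x,\mu;y,\nu)\le \phi(|x-y|)|x-y|+\kappa W_1(\mu,\nu)^2,\qquad \phi(r)\le Kr. \tag{2}$$
Its further conditions on $\phi$ imply
$$I_\alpha:=\int_0^\infty s\exp\Big(\frac1{2\alpha}\int_0^s\phi\Big)\,ds<\infty .$$
Their main theorem [HLM, Theorem 3.1] gives a unique invariant measure and exponential convergence in $W_1$ when $\kappa<\delta_0$.

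The threshold in their proof satisfies $\delta_0\le K/(c_0^{2K/\lambda_0}-1)$. Here $c_0e^{-\lambda_0t}$, with $\lambda_0\le2\alpha/I_\alpha$, is their contraction factor for the equation with frozen measure argument. For the partially dissipative profile of [HLM, Corollary 3.4] one has $I_\alpha\ge e^{c/\alpha}$ as $\alpha\to0$. Hence $\delta_0\le\exp(-e^{c/\alpha})$.

Other general results have singly exponential thresholds.

* For noise independent of the law, Eberle, Guillin and Zimmer [EGZ], Liu, Wu and Zhang [LWZ] and Wang [W] use reflection coupling. They need an interaction of size at most $e^{-c/\alpha}$.
* For interacting noise, Huang [H, Theorem 2.1] proves uniform propagation of chaos. His interaction constants must lie below a multiple of $\alpha^2/I_\alpha^2$.
* Huang and Wang [HW] and, in 2026, Hua, Wang and Xie [HWX] allow singular coefficients. Their smallness conditions are built from time integrals of derivative bounds for the frozen semigroup. Such integrals are exponentially large when the frozen dynamics is metastable.

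All these conditions compare the interaction with the mixing rate of the frozen equation, and that rate really can be exponentially small. Better thresholds are known for models with an explicit Gibbs structure, such as Dawson's [D]. I know of no subexponential threshold for general partially dissipative drifts, even when $\sigma=0$.

### 1.2 New results

Let $\Lambda\ge\max(d,2)$ and $\kappa\ge0$. We say that (1) belongs to the class $\mathcal C(d,\Lambda,\kappa)$ if the following hold.

* **(H1)** $b$ and $\sigma$ are continuous on $\mathbb R^d\times\mathcal P_1$ and bounded on bounded sets.
* **(H2)** $\Theta(x,\mu;y,\nu)\le\min\{\Lambda|x-y|^2,\ \Lambda-|x-y|^2/\Lambda\}+\kappa W_1(\mu,\nu)^2$.
* **(H3)** Each $\sigma(\cdot,\mu)$ is $\Lambda$-Lipschitz, $|b|\le\Lambda$ and $\|\sigma\|\le\Lambda$ at $x=0$ with $\mu$ the Dirac mass at $0$, and $\Lambda^{-1}\le\alpha\le\Lambda$.

We assume no gradient structure, no growth bound on $b$ and no boundedness of $\sigma$. Write $P^\nu_t$ for the Markov semigroup of (1) with the measure argument frozen at $\nu$.

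**Theorem 1.** *There is an absolute constant $C$ such that every equation in $\mathcal C(d,\Lambda,\kappa)$ with*
$$\kappa\le\Lambda^{-Cd}$$
*has a unique invariant measure $\mu^*\in\mathcal P_1$. For every initial law in $\mathcal P_1$,*
$$W_1(\mathcal L_{X_t},\mu^*)\le 3c_0\,2^{-t/T}\,W_1(\mathcal L_{X_0},\mu^*),\qquad t\ge0 .$$
*Here $c_0,T$ are any constants such that $\rho\mapsto\rho P_t^{\mu^*}$ is $c_0$-Lipschitz in $W_1$ for all $t$ and $\frac14$-Lipschitz for $t=T$. The values $c_0=T=\exp(\Lambda^8)$ are always admissible.*

So the nonlinear equation relaxes on the time scale of the frozen one, while the admissible interaction may be exponentially larger than $1/T$.

**Theorem 2.** *For every $d\ge1$ and all $\Lambda\ge\Lambda_0(d)$, the class $\mathcal C(d,\Lambda,\Lambda^{-d/18})$ contains an equation with at least two invariant measures.*

The optimal threshold for the class therefore lies between $\Lambda^{-Cd}$ and $\Lambda^{-d/18}$ for large $\Lambda$.

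**Theorem 1 applies under hypothesis (A1) of [HLM].** Since $I_\alpha<\infty$, there are $r_1,\lambda>0$ with $\phi(r_1)=-\lambda r_1$. The quantity $\Theta/|x-y|$ is subadditive along a segment, because $\|A+A'\|^2/(r+r')\le\|A\|^2/r+\|A'\|^2/r'$.

Put $r=|x-y|$ and $\theta=\lambda/(2K+2\lambda)$. Cut $[x,y]$ into pieces of length $r_1$ and one piece of length in $[\theta r,\theta r+r_1]$. Change the measure argument on that last piece only. Then (2) gives
$$\Theta\le-\tfrac\lambda2r^2+(K+\lambda)r_1r+\theta^{-1}\kappa W_1(\mu,\nu)^2 .$$
Together with (2), this places the equation in $\mathcal C(d,\Lambda,\kappa/\theta)$ for all large $\Lambda$. If the other constants are fixed and $\alpha$ is small, we may take $\Lambda=1/\alpha$. **The conclusion of [HLM, Theorem 3.1] then holds for all $\kappa\le\alpha^{Cd}$**, after enlarging $C$.

The constant $C$ is not optimized, so the earlier thresholds may be numerically better for moderate parameters. Kinetic equations, jump noise and singular coefficients are not treated here.

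### 1.3 Method

A small drift perturbation changes $\mathbb Ef(Y_t)$ by at most its size times the expected total variation of the sampled process $P_{t-s}f(Y_s)$, up to harmless factors. The usual bound on this variation involves the mixing time. We show that it involves only the logarithm of the mixing time, and the number of states that the noise can distinguish. That number is at most $\Lambda^{Cd}$.

The guiding analogy is O'Cinneide's theorem [O] that the stationary law of a finite chain is stable under small relative changes of the transition probabilities, whatever the mixing time. We also use these known ideas:

* the freezing scheme of [HLM];
* reflection coupling [PW, E];
* the polygon argument of Dmitriev and Dynkin [DD];
* the contour argument for Ritt operators [L, NZ];
* coupling by a feedback drift [HMS].

**Notation.** $C$ and $c$ denote positive absolute constants. We write $A\lesssim A'$ for $A\le\Lambda^{Cd}A'$. Set
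$$G=\exp(\Lambda^8),\qquad R=4\Lambda^3,\qquad \mathcal K=\{\nu\in\mathcal P_1:\nu(|\cdot|)\le R\}.$$
Thus $\log G\lesssim1$, but $G$ itself is never absorbed into $\lesssim$. The overlap of two probability measures is
$$\operatorname{ov}(\pi,\pi')=(\pi\wedge\pi')(\mathbb R^d)=\inf_A\big(\pi(A)+\pi'(A^c)\big).$$
In Sections 2–6 we assume $\kappa\le1/(64\Lambda)$.

## 2. Coupling estimates

For a continuous curve $(\mu_t)$ in $\mathcal P_1$, a measure $\nu\in\mathcal P_1$ and a bounded progressively measurable process $v$, consider
$$dX_t=b(X_t,\mu_t)\,dt+\sqrt\alpha\,dB_t+\sigma(X_t,\mu_t)\,dW_t, \tag{3}$$
$$dY_t=(b(Y_t,\nu)+v_t)\,dt+\sqrt\alpha\,dB_t+\sigma(Y_t,\nu)\,dW_t. \tag{4}$$
Their coefficients are continuous in space, locally bounded, monotone and coercive. So both have unique strong solutions [LR, Theorem 3.1.1], and (3) is strong Markov.

By (H2), two solutions of (3) with the same initial value and different curves satisfy
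$$\mathbb E|X_t-X'_t|^2\le2\kappa\int_0^te^{2\Lambda(t-s)}W_1(\mu_s,\mu_s')^2\,ds.$$
Picard iteration therefore shows that (1) is well posed in $\mathcal P_1$, with $W_1$-continuous marginals.

**Lemma 3.** *Let $\nu\in\mathcal P_1$ and $P_t=P_t^\nu$.*

*(a) If $Y$ solves (4) with $|v|\le1$ and $Y_0=y$, then $\mathbb E|Y_t|^2\le e^{-t/\Lambda}|y|^2+5\Lambda^6+\nu(|\cdot|)^2/16$.*

*(b) The map $\rho\mapsto\rho P_t$ is $G$-Lipschitz in $W_1$ for all $t$, and $\frac14$-Lipschitz for $t=G$.*

*(c) If $|x-y|\le1/(10\Lambda^2)$, then $\operatorname{ov}(P_1(x,\cdot),P_1(y,\cdot))\ge\frac12$.*

*(d) Let $X$ solve (3) on $[s,t]$ with $X_s=x$, and let $W_1(\mu_u,\nu)\le w$ for $u\in[s,t]$. Then $W_1(\mathcal L_{X_t},P_{t-s}(x,\cdot))\le\Lambda+w/8$. If $t-s\le G$, this distance is also at most $G^3\sqrt\kappa\,w$.*

*Proof.* (a) Put $m=\nu(|\cdot|)$. Taking $x=y$ in (H2) gives
$$\|\sigma(x,\mu)-\sigma(x,\nu)\|\le\sqrt{2\kappa}\,W_1(\mu,\nu). \tag{5}$$
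Compare $(x,\nu)$ with the origin and the Dirac mass at the origin. By (H2), (H3) and (5),
$$\begin{aligned}2\langle b(x,\nu)+v,x\rangle+\|\sigma(x,\nu)\|^2+\alpha d&\le2\Lambda-\tfrac2\Lambda|x|^2+2\kappa m^2+2(\Lambda+1)|x|\\&\qquad+2\Lambda\big(\Lambda|x|+\sqrt{2\kappa}\,m\big)+2\Lambda^2\\&\le-|x|^2/\Lambda+5\Lambda^5+4\kappa m^2 .\end{aligned}$$
Itô's formula gives (a).

(b) Couple two frozen diffusions by reflecting $B$ and sharing $W$ until they meet. Before meeting, their distance $r_t$ has drift at most $\Theta/r\le2\Lambda-r/\Lambda$ and quadratic variation at least $4\alpha\,dt$. So for increasing concave $h$, the drift of $h(r_t)$ is at most
$$\mathcal Ah=2\alpha h''+(2\Lambda-r/\Lambda)h'.$$

Let $a=2\Lambda^2$, $\varrho=e^{-8\Lambda^4}$, $\chi(r)=1-e^{-ar}$ and $\psi(r)=\chi(r)+\varrho r$. Since $\alpha a\ge2\Lambda$, we have $\mathcal A\chi\le-2\Lambda ae^{-ar}$. Treating $r\le4\Lambda^2$ and $r\ge4\Lambda^2$ separately gives $\mathcal A\psi\le-\varrho r/(2\Lambda)$. Also $\varrho r\le\psi(r)\le2ar$. The Lipschitz constant in (b) is therefore at most $(2a/\varrho)\exp(-\varrho t/(4a\Lambda))$. As $G\ge\varrho^{-2}$, both claims follow.

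(c) Let $\zeta$ be the exit time of $r_t$ from $(0,1/a)$. On this interval $\mathcal A\chi\le-a$, so $a\mathbb E\zeta+\mathbb E\chi(r_\zeta)\le ar_0$. The probability of not meeting by time $1$ is at most
$$\mathbb P(\zeta>1)+\mathbb P(r_\zeta=1/a)\le(1+2a)r_0\le\tfrac12.$$

(d) Couple $X$ synchronously with the frozen diffusion started at the same point. The second term of the minimum in (H2) gives $\mathbb Er^2\le\Lambda^2+\Lambda\kappa w^2$, which proves the first bound.

The first term of the minimum gives $\mathbb Er\le e^\Lambda\sqrt\kappa\,w$ over time intervals of length at most $1$. Replace (3) by the frozen equation on one such interval at a time, and propagate each error by (b). The total error is at most $(G+1)Ge^\Lambda\sqrt\kappa\,w\le G^3\sqrt\kappa\,w$. ∎

## 3. Two lemmas on Markov kernels

In this section $P$ is any Markov kernel on $\mathbb R^d$ and $H$ is a Borel set. Functions carry the supremum norm. Define
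$$Qg=1_H\,Pg,\qquad \omega g(x)=\int|g(y)-Pg(x)|\,P(x,dy).$$
We use two conditions, with integers $n,m\ge1$ and $\beta\in(0,1]$.

* **(O)** $H$ has a Borel partition $A_1,\dots,A_n$ such that $\operatorname{ov}(P(x,\cdot),P(y,\cdot))\ge\beta$ whenever $x,y$ lie in the same $A_i$.
* **(A)** $\operatorname{ov}(P^m(x,\cdot),P^{m+1}(x,\cdot))\ge\beta$ for all $x\in H$.

Neither condition bounds the mixing time.

**Lemma 4.** *Under (O) and (A), $\|Q^{k+1}-Q^k\|\le C(mn^2/\beta)^2/k$ for all $k\ge1$.*

*Proof.* We start with an elementary fact. Let $g$ be complex with $|g|\le1$, let $|a|=|a'|=1$, and let $\operatorname{ov}(\pi,\pi')\ge\beta$. If $\operatorname{Re}(\bar a\,\pi(g))$ and $\operatorname{Re}(\bar a'\pi'(g))$ are both at least $1-\eta$, then $\pi(|g-a|^2)\le2\eta$ and $\pi'(|g-a'|^2)\le2\eta$. Integrating against $\pi\wedge\pi'$ gives
$$\beta|a-a'|^2\le8\eta. \tag{6}$$

*Step 1: approximate eigenfunctions.* Let $z=e^{i\theta}$ with $0<|\theta|\le\pi$. Suppose $\|g\|=1$ and $\|Qg-zg\|\le\eta$, where $\eta>0$. We claim that
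$$\eta\ge|\theta|/M,\qquad M:=Cmn^2/\beta\ge20. \tag{7}$$
We may assume $\eta\le|\theta|/20$. After multiplying $g$ by a unit complex number, there is $x_*$ with $\operatorname{Re}g(x_*)\ge1-\eta$. Since $\|Q^jg-z^jg\|\le j\eta$,
$$\operatorname{Re}\big(\bar z^{\,j}Q^jg(x_*)\big)\ge1-(j+1)\eta,\qquad j\ge0. \tag{8}$$
Taking $j=1$ shows that $x_*\in H$.

By (8), the measure $Q^j(x_*,\cdot)\le P^j(x_*,\cdot)$ has mass at least $1-(j+1)\eta$. So (8) holds for $P^j$ with the error doubled. Then (A) and (6) give $\beta|z-1|^2\le16(m+2)\eta$. This proves (7) when $|\theta|\ge1/(n+1)$.

Now let $|\theta|<1/(n+1)$ and $q=\lfloor\pi/((n+1)|\theta|)\rfloor$. The points $a_l=z^{lq+1}$, $0\le l\le n$, are at mutual distance at least $1/(n+1)$. Write $Q^{lq+1}g(x_*)=\int Qg\,dQ^{lq}(x_*,\cdot)$. By (8) there are points $x_l$ with
$$\operatorname{Re}\big(\bar a_l\,Qg(x_l)\big)\ge1-(\pi/|\theta|+2)\eta>0 .$$
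Hence $x_l\in H$ and $Qg(x_l)=Pg(x_l)$. Two of these $n+1$ points lie in the same $A_i$. By (6), $\beta/(n+1)^2\le8(\pi/|\theta|+2)\eta$, which proves (7).

*Step 2: the resolvent.* The spectrum of $Q$ lies in the closed unit disc, and boundary points of the spectrum are approximate eigenvalues. So (7) shows that $e^{i\theta}-Q$ is invertible, with inverse of norm at most $M/|\theta|$. It follows that
$$\|(re^{i\theta}-Q)^{-1}\|\le2M/|\theta|\qquad\text{for all } r\ge1-|\theta|/(2M).$$
For $|r-1|\le|\theta|/(2M)$ this is a Neumann series. For larger $r$ use the bound $1/(r-1)$.

*Step 3: a contour integral.* We have
$$Q^{k+1}-Q^k=\frac1{2\pi i}\oint z^k(z-1)(z-Q)^{-1}\,dz .$$
Take the contour formed by the curve $(1-|\theta|/(2M))e^{i\theta}$ for $1/k\le|\theta|\le\pi$, the arc $(1+1/k)e^{i\theta}$ for $|\theta|\le1/k$, and the two radial segments joining them.

On the curve the integrand has norm at most $4Me^{-k|\theta|/(2M)}$, so the curve contributes at most $CM^2/k$. The rest of the contour has length at most $C/k$, and there the integrand has norm at most $CM$. ∎

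The next lemma is the central estimate. It bounds the total variation of an approximate martingale over $G$ steps by a multiple of $\log G$.

**Lemma 5.** *Assume (O), and let $N\le G$ and $S\ge1$. Let $g_0,\dots,g_N$ be real Borel functions with*
$$\|g_k\|\le1,\qquad Pg_{k+1}=g_k\text{ on }H,\qquad\sum_{k<N}\|g_{k+1}-g_k\|\le S.$$
*Let $Z_0,\dots,Z_N$ be random points with $\mathbb P(Z_k\notin H)\le1/G$. Suppose that for all bounded Borel $F$ and $k<N$,*
$$|\mathbb EF(Z_{k+1})-\mathbb EPF(Z_k)|\le\eta\big(\mathbb E\,\omega F(Z_k)+\|F\|/G\big). \tag{9}$$
*Put $\ell=\log(1+2G)$. If $\eta\le\beta/(16n\ell)$, then*
$$V:=\sum_{k<N}\mathbb E\,\omega g_{k+1}(Z_k)\le Cn\ell S/\beta^2 .$$

*Proof.* Let $\delta=1/G$. Define the convex function $\varphi$ by
$$\varphi(0)=\varphi'(0)=0,\qquad\varphi''(s)=1/(|s|+\delta).$$
On $[-2,2]$ it is $\ell$-Lipschitz with values in $[0,2\ell]$. Fix a nonempty $A=A_i$.

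*A reference level for $A$.* For $x,y\in A$, integration against $P(x,\cdot)\wedge P(y,\cdot)$ gives
$$\beta|Pg(x)-Pg(y)|\le\omega g(x)+\omega g(y).$$
Define
$$c_k=\max\Big\{-1,\ \sup_{y\in A}\big(Pg_k(y)-\omega g_k(y)/\beta\big)\Big\}\in[-1,1].$$
Then
$$|Pg_k(x)-c_k|\le\omega g_k(x)/\beta\quad(x\in A),\qquad|c_{k+1}-c_k|\le3\|g_{k+1}-g_k\|/\beta. \tag{10}$$
Set
$$F_k=\varphi(g_k-c_k),\qquad J_k=PF_{k+1}-\varphi(Pg_{k+1}-c_{k+1}).$$
By Jensen's inequality, $J_k\ge0$ everywhere.

*Lower bound for $J_k$ on $A$.* Fix $x\in A$. Put $u=Pg_{k+1}(x)-c_{k+1}$, $\Delta=g_{k+1}-Pg_{k+1}(x)$ and $\omega=\omega g_{k+1}(x)$. Taylor's formula gives
$$\varphi(u+\Delta)-\varphi(u)-\varphi'(u)\Delta\ge\frac{\Delta^2}{2(|u|+|\Delta|+\delta)}.$$
Under $P(x,\cdot)$, the mean of $\Delta$ is $0$ and the mean of $|\Delta|$ is $\omega$. Cauchy–Schwarz and (10) yield
$$J_k(x)\ge\frac{\omega^2}{2(|u|+\omega+\delta)}\ge\frac{\beta\omega^2}{4(\omega+\delta)}\ge\frac\beta4(\omega-\delta). \tag{11}$$

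*Upper bound for the sum.* We have $\omega F_{k+1}\le2\ell\,\omega g_{k+1}$. So (9) gives
$$\mathbb EPF_{k+1}(Z_k)\le\mathbb EF_{k+1}(Z_{k+1})+2\ell\eta\big(\mathbb E\,\omega g_{k+1}(Z_k)+\delta\big).$$
Since $Pg_{k+1}=g_k$ on $H$,
$$\mathbb E\varphi\big(Pg_{k+1}(Z_k)-c_{k+1}\big)\ge\mathbb EF_k(Z_k)-\ell|c_{k+1}-c_k|-2\ell\delta .$$
Subtract and sum over $k$. The terms $\mathbb EF_k(Z_k)$ telescope, and $N\delta\le1$. With (10) we get
$$\sum_{k<N}\mathbb EJ_k(Z_k)\le\ell\,(9S/\beta+2\eta V).$$

Combine this with (11) and $J_k\ge0$, and sum over the $n$ sets $A_i$. The events $\{Z_k\notin H\}$ contribute at most $2$ to $V$. Therefore
$$\tfrac\beta4(V-3)\le n\ell\,(9S/\beta+2\eta V)\le9n\ell S/\beta+\tfrac\beta8V ,$$
which proves the lemma. ∎

## 4. The frozen diffusion satisfies (O) and (A)

In Sections 4 and 5 fix $\nu\in\mathcal K$, write $P_t=P_t^\nu$, and set
$$H=\{|x|\le G^8\},\qquad\tau=1+16\Lambda^9,\qquad P=P_\tau .$$
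By Lemma 3(a), solutions of (4) with $|v|\le1$ satisfy
$$\mathbb E|Y_t|^2\le|y|^2+R^2\ \text{ always},\qquad\mathbb E|Y_t|^2\le R^2\ \text{ if } y\in H,\ t\ge\tau-1. \tag{12}$$

**Lemma 6.** *Conditions (O) and (A) hold with $n,\ m,\ 1/\beta\lesssim1$.*

*Proof of (O).* Partition the ball $\{|x|\le10R\}\subset H$ into $n\lesssim1$ cells of diameter at most $1/(10\Lambda^2)$. Let $x\in H$ and $t\ge\tau$. By (12), $P_{t-1}(x,\cdot)$ gives the ball mass at least $0.99$. Call the first cell of mass at least $1/(2n)$ the *type* of $(t,x)$.

If $(t,x)$ and $(t',x')$ have the same type, then Lemma 3(c) gives
$$\operatorname{ov}\big(P_t(x,\cdot),P_{t'}(x',\cdot)\big)\ge\beta:=1/(4n). \tag{13}$$
Taking $t=t'=\tau$ proves (O).

*Proof of (A).* We sample the diffusion at random times and show that the samples do not determine the elapsed time. Put $\gamma=\beta/n$.

*One step.* For $x\in\mathbb R^d$ let $\rho_s=P_{s\tau}(x,\cdot)$ and $\bar\rho=\int_1^2\rho_s\,ds$. A step from $x$ is a pair $(S,Z)$ with law $ds\,\rho_s(dz)$ on $[1,2]\times\mathbb R^d$.

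Suppose $x\in H$. For independent uniform $s,s'\in[1,2]$, the pairs $(s\tau,x)$ and $(s'\tau,x)$ have the same type with probability at least $1/n$. By (13) and concavity of the overlap,
$$\int_1^2\operatorname{ov}(\rho_s,\bar\rho)\,ds\ge\gamma.$$
Let $q(s,\cdot)\le1$ be the density of $\rho_s\wedge\bar\rho$ with respect to $\bar\rho$, chosen jointly measurable in $(x,s,z)$. Reset $q(\cdot,z)=0$ whenever $\int q(s,z)\,ds<\gamma/2$. The measure $q(s,z)\,ds\,\bar\rho(dz)$ is dominated by the law of $(S,Z)$ and has mass at least $\gamma/2$.

Using an extra coin, call the step *good* if it comes from this component. Given $Z$ and given that the step is good, $S$ has a density bounded by $2/\gamma$. Steps from points outside $H$ are never good.

*Many steps.* Start from $Z_0=x\in H$ and take $k$ successive steps $(S_j,Z_j)$. Put $\Sigma=S_1+\dots+S_k$. The $Z_j$ have the law of the diffusion sampled at times independent of it. So $\mathbb P(Z_j\notin H)\le0.01$ by (12).

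With probability at least $0.98$, at least half of $Z_0,\dots,Z_{k-1}$ lie in $H$. In that case the conditional probabilities of a good step add up to at least $\gamma k/4$. The number of good steps minus this sum is a martingale with variance at most $k$. Hence for $k\ge C\gamma^{-2}$, with probability at least $0.9$ there are at least $\gamma k/8$ good steps.

Condition on all the $Z_j$ and on which steps are good, and suppose that this event occurs. The $S_j$ are conditionally independent.

For $0<u\le1$ and $a\in\mathbb R$, the set $\{s\in[1,2]:\operatorname{dist}(\xi s-a,2\pi\mathbb Z)\le u\}$ has measure at most $5u/\min(|\xi|,1)$. For $u=\gamma\min(|\xi|,1)/20$, a good $S_j$ lies in this set with probability at most $\frac12$. So its characteristic function has modulus at most
$$1-\tfrac12(1-\cos u)\le\exp\big(-c\gamma^2\min(\xi^2,1)\big).$$

Thus $\Sigma$ has a conditional density $h$, supported in $[k,2k]$, with
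$$|\hat h(\xi)|\le|\hat h_1(\xi)|\exp\big(-c\gamma^3k\min(\xi^2,1)\big).$$
Here $h_1$ is the density of one good step, so $\|h_1\|_{L^2}^2\le2/\gamma$. By Cauchy–Schwarz and Plancherel,
$$\|h-h(\cdot-1)\|_{L^1}^2\le Ck\int\min(\xi^2,1)|\hat h(\xi)|^2d\xi\le Ck\big((\gamma^3k)^{-3/2}+\gamma^{-1}e^{-c\gamma^3k}\big).$$
For $k=\lceil C\gamma^{-9}\rceil$ with $C$ large, this is at most $0.01$. The laws of $(Z_k,\Sigma)$ and $(Z_k,\Sigma+1)$ then have overlap at least $0.8$.

Let $m=2k\ge\Sigma$. For a Borel set $D$ put $\Phi(z,s)=P_{(m+1-s)\tau}(z,D)$. By the Markov property,
$$P^{m+1}(x,D)=\mathbb E\Phi(Z_k,\Sigma),\qquad P^m(x,D)=\mathbb E\Phi(Z_k,\Sigma+1).$$
These differ by at most $0.2$, which proves (A). ∎

## 5. The response to a small drift

**Proposition 7.** *There is an absolute $C$ with the following property. Let $Y$ solve (4) with $Y_0=y$, $|y|\le G^3$ and $|v|\le\varepsilon\le\Lambda^{-Cd}$. Then*
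$$W_1(\mathcal L_{Y_t},P_t(y,\cdot))\lesssim(1+|y|)\,\varepsilon\qquad\text{for all }t\le G .$$

*Proof. Step 1: one time block.* Put $\rho=\varepsilon\sqrt{\Lambda\tau}$ and $p=3\Lambda^4$. We may assume $p\rho\le1$. Let $\omega_s$ be the operator $\omega$ for the kernel $P_s$. We claim that for $u\ge0$, $s\le\tau$ and Borel $F$ of at most linear growth,
$$\big|\mathbb E[F(Y_{u+s})\mid\mathcal F_u]-P_sF(Y_u)\big|\le\eta\Big(\omega_sF(Y_u)+G^{-1}\sqrt{P_s(F^2)(Y_u)}\Big), \tag{14}$$
where $\eta=Cp\rho\lesssim\varepsilon$.

Use Girsanov's theorem to remove $v$ on $[u,u+s]$ by shifting $B$. Under the new measure $\mathbb Q$, the conditional law of $Y_{u+s}$ given $\mathcal F_u$ is $P_s(Y_u,\cdot)$. Moreover
$$D:=d\mathbb P/d\mathbb Q=\exp\big(\mathcal M-\tfrac12\langle\mathcal M\rangle\big),$$
where $\mathcal M$ is the increment over $[u,u+s]$ of a continuous $\mathbb Q$-martingale and $\langle\mathcal M\rangle\le\rho^2$. The difference in (14) equals
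$$\mathbb E_{\mathbb Q}\big[(D-1)\big(F(Y_{u+s})-P_sF(Y_u)\big)\,\big|\,\mathcal F_u\big].$$

On $\{|\mathcal M|\le p\rho\}$ we have $|D-1|\le Cp\rho$, which gives the first term of (14). The complement has conditional $\mathbb Q$-probability at most $2e^{-p^2/2}\le2G^{-4}$. By the Burkholder–Davis–Gundy inequality, the conditional $L^4(\mathbb Q)$ norm of $D-1$ is at most $C\rho$. Hölder's inequality with exponents $4,4,2$ gives the second term.

*Step 2: telescoping.* Let $f$ be $1$-Lipschitz with $f(0)=0$. Write $t=s+N\tau$ with $0\le s<\tau$, and put $Z_k=Y_{s+k\tau}$ and $u_j=P^jf$. Then
$$\mathbb Ef(Y_t)-P_tf(y)=\big(\mathbb Eu_N(Z_0)-P_su_N(y)\big)+\sum_{k<N}\mathbb E\big[u_{N-k-1}(Z_{k+1})-Pu_{N-k-1}(Z_k)\big].$$
By (12), $|u_j(x)|\le|x|+R$ and $\mathbb E|Z_k|\le|y|+R$. Also, for every $r\ge0$,
$$\omega_ru_j(x)\le\sqrt{P_r(u_j^2)(x)}\le|x|+2R.$$

Apply (14) to each term of the telescoping sum. Use the last bound on the first block, on the last block, and on the $N+1\le2G$ remainders that carry the factor $G^{-1}$. This gives
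$$|\mathbb Ef(Y_t)-P_tf(y)|\le\eta\Big(C(|y|+R)+\sum_{k=0}^{N-2}\mathbb E\,\omega u_{N-k-1}(Z_k)\Big). \tag{15}$$
It remains to show that the sum is $\lesssim1$. We may assume $N\ge2$.

*Step 3: passing to the killed kernel $Q$.* We have
$$u_j-Q^jf=\sum_{i<j}Q^i(1_{H^c}u_{j-i}),\qquad|1_{H^c}u_{j-i}|(x)\le2|x|^2/G^8.$$
By (12), $P|u_j-Q^jf|(x)\le2j(|x|^2+R^2)/G^8$ and $\mathbb E|Z_k|^2\le G^6+R^2$. Also $|\omega g-\omega g'|\le2P|g-g'|$. So replacing each $u_j$ by $Q^jf$ changes the sum in (15) by at most $4G^2(G^6+2R^2)/G^8\le C$.

*Step 4: applying Lemma 5.* Put $g_k=Q^{N-k}f/R$ for $0\le k\le N-1$. We check the hypotheses, with $N-1$ in place of $N$.

* By (12), $\|Qf\|\le R$, so $\|g_k\|\le1$. Clearly $Pg_{k+1}=g_k$ on $H$.
* By Lemmas 4 and 6,
$$\sum_k\|g_{k+1}-g_k\|\le2+\sum_{1\le j\le G}\|Q^{j+1}-Q^j\|\lesssim\log G\lesssim1 .$$
* We have $\mathbb P(Z_k\notin H)\le(G^6+R^2)/G^{16}\le1/G$.
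* Inequality (14) implies (9).
* Since $\eta\lesssim\varepsilon$ and $n\ell/\beta\lesssim1$, we have $\eta\le\beta/(16n\ell)$ once $\varepsilon\le\Lambda^{-Cd}$ with $C$ large.

Lemma 5 shows that the sum in (15) is $\lesssim1$. Kantorovich duality completes the proof. ∎

## 6. Proof of Theorem 1

Girsanov's theorem cannot compare two different diffusion coefficients. We therefore let a frozen diffusion follow the solution of (3) by means of a feedback drift. This turns the perturbation of both coefficients into a small drift.

**Proposition 8.** *There is an absolute $C$ such that the following holds when $\kappa\le\Lambda^{-Cd}$. Let $\nu\in\mathcal K$ and $t\le G$, and let $X$ solve (3) on $[0,t]$. Put $w=\sup_{s\le t}W_1(\mu_s,\nu)$ and suppose $\mathbb E|X_0|\le R+w$. Then*
$$W_1(\mathcal L_{X_t},\mathcal L_{X_0}P_t^\nu)\le w/4 .$$

*Proof.* If $w\ge8\Lambda$, this follows from the first bound in Lemma 3(d). So assume $w<8\Lambda$. Then $\mathbb E|X_0|\le2R$.

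Put $\varepsilon=\sqrt\kappa\,w$. It suffices to prove, for deterministic $X_0=x$, that
$$W_1(\mathcal L_{X_t},P^\nu_t(x,\cdot))\lesssim(1+|x|)\,\varepsilon. \tag{16}$$
Indeed, integrating (16) over $x$ gives a bound $\lesssim\sqrt\kappa\,w$, and this is at most $w/4$ when $C$ is large.

If $\varepsilon=0$ or $|x|>G^3$, then (16) follows from the second bound in Lemma 3(d). Otherwise set $q=12\Lambda^8$ and $L=\Lambda+4q\Lambda^2+2$. Let $Y$ solve (4) from $x$, with the same Brownian motions as $X$ and with
$$v_s=L(X_s-Y_s)1_{\{s<\zeta\}},\qquad\zeta=\inf\{s:|X_s-Y_s|\ge\varepsilon\}.$$
To construct $Y$, solve the monotone equation with feedback up to $\zeta$ and the frozen equation afterwards.

We have $|v|\le L\varepsilon\le8\Lambda L\sqrt\kappa$. For $C$ large, Proposition 7 applies and gives
$$W_1(\mathcal L_{Y_t},P_t^\nu(x,\cdot))\lesssim(1+|x|)\,\varepsilon. \tag{17}$$

Next we show that the tracking rarely fails. Put $U=|X-Y|^2/\varepsilon^2$. Before $\zeta$, the drift of $U$ is at most $2-2(L-\Lambda)U$, by (H2). By (H3) and (5), the two diffusion coefficients differ by at most $2\Lambda\varepsilon$, so $d\langle U\rangle\le16\Lambda^2U\,ds$. The drift of $e^{qU}$ is therefore at most
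$$qe^{qU}\big(2-2(L-\Lambda)U+8q\Lambda^2U\big)=qe^{qU}(2-4U)\le2qe^{q/2}.$$
Stopping at $t\wedge\zeta$ gives
$$\mathbb P(\zeta\le t)\le e^{-q}\big(1+2qGe^{q/2}\big)\le3qG^{-5}\le G^{-4}.$$

Let $f$ be $1$-Lipschitz. On $\{\zeta>t\}$ we have $|f(X_t)-f(Y_t)|\le\varepsilon$. On $\{\zeta\le t\}$, the process $Y$ is a frozen diffusion after time $\zeta$. The strong Markov property and Lemma 3(b),(d) give
$$\big|\mathbb E[f(X_t)-f(Y_t)\mid\mathcal F_\zeta]\big|\le G^3\varepsilon+G\varepsilon .$$
Hence $W_1(\mathcal L_{X_t},\mathcal L_{Y_t})\le2\varepsilon$. Together with (17), this proves (16). ∎

*Proof of Theorem 1.* **Existence and uniqueness.** By Lemma 3(b), each $P_t^\nu$ has a unique invariant measure $\Gamma(\nu)\in\mathcal P_1$, and this measure attracts every law in $\mathcal P_1$. By Lemma 3(a),
$$\Gamma(\nu)(|\cdot|)^2\le5\Lambda^6+\nu(|\cdot|)^2/16.$$
So $\Gamma$ maps the closed set $\mathcal K$ into itself, and every fixed point of $\Gamma$ lies in $\mathcal K$. The fixed points of $\Gamma$ are exactly the invariant measures of (1).

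Let $\nu,\nu'\in\mathcal K$. Apply Proposition 8 with $\mu_s\equiv\nu'$, $X_0\sim\Gamma(\nu')$ and $t=G$, and then use Lemma 3(b):
$$\begin{aligned}W_1(\Gamma(\nu'),\Gamma(\nu))&\le W_1\big(\Gamma(\nu'),\Gamma(\nu')P_G^\nu\big)+W_1\big(\Gamma(\nu')P^\nu_G,\Gamma(\nu)\big)\\&\le\tfrac14W_1(\nu',\nu)+\tfrac14W_1(\Gamma(\nu'),\Gamma(\nu)).\end{aligned}$$
Thus $\Gamma$ is a $\frac13$-contraction of $\mathcal K$, and it has a unique fixed point $\mu^*$.

**Convergence.** By Lemma 3(b), $c_0=T=G$ is admissible. We may therefore replace $T$ by $\min(T,G)$, which only strengthens the claim.

Let $X$ solve (1) and put $w(t)=W_1(\mathcal L_{X_t},\mu^*)$. Since $\mathbb E|X_s|\le R+w(s)$, Proposition 8 applies with $\nu=\mu^*$ on every time interval of length at most $T$. It gives
$$w(t)\le c_0w(0)+\tfrac14\sup_{[0,t]}w\quad(t\le T),$$
$$w(t)\le\tfrac14w(t-T)+\tfrac14\sup_{[t-T,t]}w\quad(t\ge T).$$

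Let $a_k=\sup_{[kT,(k+1)T]}w$, which is finite. The first inequality gives $a_0\le\frac43c_0w(0)$. The second gives $a_k\le\frac12\max(a_{k-1},a_k)$, and hence $a_k\le a_{k-1}/2$. Therefore
$$w(t)\le\tfrac43c_02^{-\lfloor t/T\rfloor}w(0)\le3c_02^{-t/T}w(0).\qquad∎$$

## 7. Proof of Theorem 2

We take $\sigma=0$ and let $\alpha\to0$ with $d$ fixed. Unused coordinates are independent Ornstein–Uhlenbeck processes with drift $-x$. Throughout, $\Lambda=C/\alpha$.

### The case $d<18$

On $\mathbb R$ let
$$b(x,\mu)=-x+\tanh(2x/\alpha)+\alpha\int y\,\mu(dy).$$
This variant of Dawson's model lies in $\mathcal C(d,\Lambda,\alpha^2)$. For small $\alpha$ we have $\alpha^2\le\Lambda^{-1}\le\Lambda^{-d/18}$.

If the frozen measure has mean $\theta$, the invariant density is proportional to $e^{2\theta x-x^2/\alpha}\cosh(2x/\alpha)$. Its mean is $\tanh(2\theta)+\alpha\theta$. For $\alpha<1$ the equation $\theta=\tanh(2\theta)+\alpha\theta$ has three solutions, so there are three invariant measures.

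### The case $d\ge18$

We confine the diffusion near a very long closed curve in the unit ball and let the interaction push along the curve. The curve is of the kind used in analog modulation [S].

*The reference diffusion.* Let $J=\lfloor d/2\rfloor$, $N=\lfloor\alpha^{-1/3}\rfloor$ and $\ell=N^J$. On $\mathbb C^J=\mathbb R^{2J}$ define
$$O_sz=(e^{iN^{j-1}s}z_j)_{j\le J},\qquad\gamma(s)=J^{-1/2}O_s(1,\dots,1),\qquad A=\ell^{-1}\tfrac{d}{ds}O_s\big|_{s=0}.$$
Then $|\gamma|=1$ and $|Ax|\le|x|$.

Let $Z=\gamma(S)+\xi$, where $S$ is uniform on $[-\pi,\pi]$ and $\xi$ is an independent centred Gaussian vector with covariance $\frac\alpha2I$. Let $\rho$ denote both the law of $Z$ and its density. Put
$$b_0(x)=\tfrac\alpha2\nabla\log\rho(x)=-x+\mathbb E[\gamma(S)\mid Z=x],$$
$$F(x)=F_1(x)+iF_2(x)=\mathbb E[e^{iS}\mid Z=x].$$
The generator $\mathcal G=\frac\alpha2\Delta+b_0\cdot\nabla$ commutes with the rotations $O_s$. It is symmetric in $L^2(\rho)$, with Dirichlet form $\mathcal E(f,f)=\frac\alpha2\rho(|\nabla f|^2)$. Also $F\circ O_s=e^{is}F$.

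For bounded real $h$,
$$\nabla\,\mathbb E[h(S)\mid Z=x]=\tfrac2\alpha\operatorname{Cov}(h(S),\gamma(S)\mid Z=x).$$
Hence $b_0(x)+x$ and $F$ are $(C/\alpha)$-Lipschitz. Moreover $\mathcal E(F_2,F_2)\le2e_*/\alpha$, where
$$e_*=\mathbb E|e^{iS}-F(Z)|^2=1-\rho(|F|^2).$$

*The error $e_*$ is small.* Let $\hat S$ minimize $|Z-\gamma(\cdot)|$, so that $|\gamma(\hat S)-\gamma(S)|\le2|\xi|$. Suppose $2|\xi|\le1/(N\sqrt J)$, and let $s\in[-\pi,\pi]$ represent $\hat S-S$ modulo $2\pi$. Then $|e^{iN^{j-1}s}-1|\le1/N$ for all $j\le J$. Induction on $j$ gives $|N^{j-1}s|\le\pi/(2N)$, so $|s|\le\pi/(2\ell)$.

Conditional expectation minimizes the mean square error, and $\mathbb Ee^{|\xi|^2/(2\alpha)}=2^J$. So for small $\alpha$,
$$e_*\le\frac{\pi^2}{4\ell^2}+4\cdot2^J\exp\Big(-\frac1{8\alpha N^2J}\Big)\le\frac3{\ell^2}. \tag{18}$$

*The interaction.* Fix a smooth cutoff $0\le\chi\le1$ with $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$. Set
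$$g=g_1+ig_2=\chi(|x|)F,\qquad V(x)=-g_2(x)Ax,\qquad\eta=\frac{100}{\alpha\ell},$$
$$b(x,\mu)=b_0(x)+\eta\,\mu(g_1)V(x).$$
Since $J\ge9$, we have $\eta\le1$ for small $\alpha$. The map $b(x,\mu)+x$ is then bounded by $4$. It is $(C/\alpha)$-Lipschitz in $x$ and $(C\eta/\alpha)$-Lipschitz in $\mu$. By Young's inequality, the equation lies in $\mathcal C(d,\Lambda,\kappa)$ with
$$\kappa=C\eta^2/\alpha^2\le C\,4^J\alpha^{2J/3-4}\le\Lambda^{-(d/3-5)}\le\Lambda^{-d/18}$$
for small $\alpha$.

*Two invariant measures.* For $\theta\in[0,1]$ let $\rho_\theta$ be the invariant law of the diffusion with drift $b_0+\eta\theta V$. It exists by Lemma 3(b). The same lemma and synchronous coupling on $[0,G]$ show that it is $W_1$-continuous in $\theta$. It is invariant for (1) whenever $\rho_\theta(g_1)=\theta$. By symmetry $\rho(g)=0$, so $\rho_0=\rho$ is one invariant measure.

Let $U=U_1+iU_2=\int_0^\infty e^{t\mathcal G}g\,dt$. By Lemma 3(b), the integral converges locally uniformly and $U$ is Lipschitz. It solves $\mathcal GU=-g$, and it is smooth by elliptic regularity.

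We have $U\circ O_s=e^{is}U$. Differentiating at $s=0$ gives $\langle Ax,\nabla U_1\rangle=-U_2/\ell$, so $\langle V,\nabla U_1\rangle=g_2U_2/\ell$. Apply Itô's formula to $U_1$ along the stationary diffusion with law $\rho_\theta$. This yields
$$\rho_\theta(g_1)=\theta\,\Psi(\theta),\qquad\Psi(\theta):=\frac\eta\ell\,\rho_\theta(g_2U_2).$$
The function $\Psi$ is continuous, and $\Psi(1)=\rho_1(g_1)\le1$.

It remains to show that $\Psi(0)>1$. By symmetry and (18), for small $\alpha$,
$$\rho(g_2F_2)=\tfrac12\rho\big(\chi(|\cdot|)|F|^2\big)\ge\tfrac12\big(1-e_*-\mathbb P(|\xi|>1)\big)\ge\tfrac14.$$
Integration by parts, Cauchy–Schwarz and (18) give
$$\tfrac1{16}\le\rho(g_2F_2)^2=\mathcal E(U_2,F_2)^2\le\mathcal E(U_2,U_2)\,\mathcal E(F_2,F_2)\le\rho(g_2U_2)\,\frac6{\alpha\ell^2}.$$
Hence $\Psi(0)\ge\eta\alpha\ell/96>1$.

So $\Psi(\theta_*)=1$ for some $\theta_*\in(0,1]$. Then $\rho_{\theta_*}(g_1)=\theta_*\ne0$, and $\rho_{\theta_*}$ is a second invariant measure. ∎
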